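\documentclass{amsproc}
\usepackage{amsmath}
\usepackage{amssymb}

\def\N{\mathbb{N}}
\def\Z{\mathbb{Z}}
\def\C{\mathbb{C}}
\newcommand{\E}{\mathbb E}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\allowdisplaybreaks

\begin{document}

\title[A short proof of the elliptic Chaundy--Bullard identity]
{On the elliptic Chaundy--Bullard identity.\\ A short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}


\subjclass[2010]{Primary 05A19; Secondary 05A30, 33D15, 33E05}

\keywords{Chaundy--Bullard identity, elliptic hypergeometric series,
theta functions, addition formula}

\begin{abstract}
Hoshi, Katori, Koornwinder and Schlosser extended the
Chaundy--Bullard identity to a decomposition of $1$ into two
truncated elliptic hypergeometric series. We give a short proof of
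their theorem. One application of the addition formula for theta
functions produces an expansion of $1$ that contains two free
parameters, with coefficients independent of both. For a suitable
choice of these parameters only one term survives, and this evaluates
the coefficients. No closed form has to be guessed and verified, and
no summation theorem is used.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:introduction}

For $m,n\in\N_0:=\{0,1,2,\dots\}$, the
\textit{Chaundy--Bullard identity} \cite{CB60} states that
\begin{equation}\label{CB}
1=(1-x)^{n+1}\sum_{k=0}^{m}\binom{n+k}{k}x^k
+x^{m+1}\sum_{k=0}^{n}\binom{m+k}{k}(1-x)^k.
\end{equation}
Koornwinder and Schlosser \cite{KS08,KS13} collected many proofs of
\eqref{CB} and traced it back to de~Montmort. Further proofs can be
found in \cite{AE13,AK22,Ch11}, and a $q$-extension in \cite{M09}.
Hoshi, Katori, Koornwinder and Schlosser \cite{HKKS} discovered an
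\textit{elliptic extension} of \eqref{CB}, from which they obtained a
chain of $q$-extensions, and finally \eqref{CB} itself, as limits.
The aim of this note is to give a simpler proof of that elliptic
extension.

We use the notation of \cite{HKKS} and \cite[Chapter~11]{GR04}.
Let $p\in\C$ with $0<|p|<1$ be the nome, and let
$q\in\C^\times:=\C\setminus\{0\}$ be the base. For $z\in\C^\times$
and $k\in\N_0$, the \textit{modified Jacobi theta function} and the
\textit{theta-shifted factorial} are
\[
\theta(z;p):=\prod_{j=0}^\infty(1-zp^j)(1-p^{j+1}/z),
\qquad
(z;q,p)_k:=\prod_{j=0}^{k-1}\theta(zq^j;p).
\]
In either symbol, a list of arguments in place of $z$ stands for the
product over the list. The zero set of $\theta(z;p)$ is $p^{\Z}$, and
the definition gives
\begin{equation}\label{inversion}
\theta(1/z;p)=\theta(pz;p)=-z^{-1}\theta(z;p).
\end{equation}
The only result that we take from the literature is the
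\textit{Weierstra{\ss}--Riemann addition formula}
\cite[p.~451, Example~5]{WW62}: for $w,y,u,v\in\C^\times$,
\begin{equation}\label{addition}
\theta(wy,w/y,uv,u/v;p)-\theta(wv,w/v,uy,u/y;p)
=\frac uy\,\theta(yv,y/v,wu,w/u;p).
\end{equation}
We write $\E_{x,a,b,c;q,p}$ for the field of totally elliptic
functions. In multiplicative variables, these are the meromorphic
functions of $x,a,b,c\in\C^\times$ that do not change when any one
variable is multiplied by $p$.

The following is the main result of \cite{HKKS}.

\begin{theorem}[{\cite[Theorem~1.1]{HKKS}}]\label{thm:main}
For $m,n\in\N_0$, $a,b,c,x,q\in\C^\times$ and $0<|p|<1$, the identity
\begin{align}\label{CBell}
1&=\frac{(ac,c/a,bx,b/x;q,p)_{n+1}}{(ab,b/a,cx,c/x;q,p)_{n+1}}\\*
&\quad\;\times\sum_{k=0}^{m}
\frac{\theta(acq^{n+2k};p)\,(acq^n,bcq^n,c/b,q^{n+1},ax,a/x;q,p)_k}
{\theta(acq^n;p)\,(q,aq/b,abq^{n+1},ac,cq^{n+1}/x,cxq^{n+1};q,p)_k}\,q^k
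\nonumber\\
&\;+\frac{(bc,c/b,ax,a/x;q,p)_{m+1}}{(ab,a/b,cx,c/x;q,p)_{m+1}}
\nonumber\\*
&\quad\;\times\sum_{k=0}^{n}
\frac{\theta(bcq^{m+2k};p)\,(bcq^m,acq^m,c/a,q^{m+1},bx,b/x;q,p)_k}
{\theta(bcq^m;p)\,(q,bq/a,abq^{m+1},bc,cq^{m+1}/x,cxq^{m+1};q,p)_k}\,q^k
\nonumber
\end{align}
holds in $\E_{x,a,b,c;q,p}$.
\end{theorem}

The only earlier proof of Theorem~\ref{thm:main} known to us is the
one in \cite[Section~2]{HKKS}, which enumerates weighted lattice
paths. Its main step is \cite[Lemma~2.3]{HKKS}, a product formula for
the generating function of the paths. That formula is written down
first and then checked by induction. One inserts it into a recurrence
in two indices, extracts the common factors, and recognizes what is
left as a second instance of \eqref{addition}. The related binomial
coefficients in \cite[Section~3]{R07} and \cite[Theorem~2.1]{Sch07}
are also verified by substitution into their recurrences.

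Our proof does without this step. It is modelled on a familiar way of
counting the words formed from $m$ letters of one kind and $n$ of
another. Draw the letters from an urn without replacement. Every word
has probability $m!\,n!/(m+n)!$ and the probabilities add up to $1$,
so the number of words is the reciprocal of this quantity. The weights
$x$ and $1-x$ of \eqref{CB} cannot be specialized to those of an urn.
The elliptic weights, however, can be specialized so that they play
the same role, and this can be done without altering the coefficients
to be computed. As far as we know, this observation is new.

Section~\ref{sec:proof} contains the complete proof. In
Section~\ref{sec:comparison}, which is not needed for the proof, we
explain how its ingredients are related to earlier work.

\section{Proof of Theorem~\ref{thm:main} by specializing two free
parameters}\label{sec:proof}

\subsection{A general expansion}\label{sec:general}

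We fix $p$ and abbreviate $\theta(z;p)$ to $\theta(z)$ and
$(z;q,p)_k$ to $(z)_k$. The right-hand side of \eqref{CBell} is
meromorphic in $(a,b,c,x,q)$, so it suffices to prove the equality on
a dense set. We therefore assume that no nontrivial Laurent monomial
in $a,b,c,x,q$ lies in $p^{\Z}$.

For $k,\ell\in\N_0$ put
\[
\alpha_{k,\ell}:=\frac{\theta(bcq^{k+2\ell})}{\theta(aq^{k-\ell}/b)},
\qquad
\beta_{k,\ell}:=\frac{\theta(acq^{2k+\ell})}{\theta(bq^{\ell-k}/a)}.
\]
Let $K_{0,0}:=1$, and for $(k,\ell)\ne(0,0)$ let
\begin{equation}\label{Krec}
K_{k,\ell}:=K_{k-1,\ell}\,\alpha_{k-1,\ell}
+K_{k,\ell-1}\,\beta_{k,\ell-1},
\end{equation}
where a term with a negative index is omitted. Next, for any
$r,s,t\in\C^\times$ with $abrst=c$, put
\[
M_{k,\ell}:=\frac{(ar,as,at)_k\,(br,bs,bt)_\ell}
{(c/r,c/s,c/t)_{k+\ell}}.
\]
Two of $r,s,t$ can be chosen freely, and
\textit{the numbers $K_{k,\ell}$ do not depend on this choice}.

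\begin{lemma}\label{lem:split}
If $(c/r,c/s,c/t)_{k+\ell+1}\ne0$, then
\begin{equation}\label{split}
M_{k,\ell}=\alpha_{k,\ell}M_{k+1,\ell}+\beta_{k,\ell}M_{k,\ell+1}.
\end{equation}
\end{lemma}

\begin{proof}
Let $\rho^2=rs$. For $(w,y,u,v)=(c/\rho,a\rho,b\rho,r/\rho)$, formula
\eqref{addition} reads
\[
\theta(ac,bt,br,bs)-\theta(c/s,c/r,c/t,b/a)
=\frac ba\,\theta(ar,as,bc,at).
\]
Since $\theta(b/a)=-(b/a)\,\theta(a/b)$, this says that
\begin{equation}\label{onestep}
1=\frac{\theta(bc,ar,as,at)}{\theta(a/b,c/r,c/s,c/t)}
+\frac{\theta(ac,br,bs,bt)}{\theta(b/a,c/r,c/s,c/t)}.
\end{equation}
Replace $(a,b,c)$ by $(aq^k,bq^\ell,cq^{k+\ell})$, which preserves
$abrst=c$, and multiply the result by $M_{k,\ell}$.
\end{proof}

\begin{proposition}\label{prop:expansion}
If $m,n\in\N_0$ and $(c/r,c/s,c/t)_{m+n}\ne0$, then
\begin{equation}\label{expansion}
1=K_{m,n}M_{m,n}
+\sum_{k=0}^{m-1}K_{k,n}\beta_{k,n}M_{k,n+1}
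+\sum_{\ell=0}^{n-1}K_{m,\ell}\alpha_{m,\ell}M_{m+1,\ell}.
\end{equation}
\end{proposition}

\begin{proof}
Let $S$ be the sum of $K_{k,\ell}M_{k,\ell}$ over the rectangle
$R:=\{0,\dots,m\}\times\{0,\dots,n\}$. Multiply \eqref{split} by
$K_{k,\ell}$ and sum over $R\setminus\{(m,n)\}$. On the left we get
$S-K_{m,n}M_{m,n}$. On the right, the terms in which the index of $M$
lies in $R$ add up to $S-1$, by \eqref{Krec}. The other terms form
the two sums in \eqref{expansion}. Now cancel $S$.
\end{proof}

\subsection{Proof of \eqref{CBell}}\label{sec:specialization}

We use \eqref{expansion} for two choices of $(r,s,t)$. The first
choice gives the coefficients and the second gives the theorem.

\begin{lemma}\label{lem:K}
For all $m,n\in\N_0$,
\begin{equation}\label{K}
K_{m,n}=\frac{(q^{-m-n})_{m+n}\,(bcq^n)_m\,(acq^m)_n}
{(q^{-m},aq^{-n}/b)_m\,(q^{-n},bq^{-m}/a)_n}.
\end{equation}
\end{lemma}

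\begin{proof}
Take
\begin{equation}\label{urn}
(r,s,t)=(q^{-m}/a,\;q^{-n}/b,\;cq^{m+n}).
\end{equation}
Then $(c/r,c/s,c/t)_{m+n}=(acq^m,bcq^n,q^{-m-n})_{m+n}\ne0$, so
Proposition~\ref{prop:expansion} applies. Both sums in
\eqref{expansion} vanish term by term, because
$(bs)_{n+1}=(q^{-n})_{n+1}=0$ and $(ar)_{m+1}=(q^{-m})_{m+1}=0$. Hence
\[
K_{m,n}=\frac1{M_{m,n}}
=\frac{(acq^m,bcq^n,q^{-m-n})_{m+n}}
{(q^{-m},aq^{-n}/b,acq^{m+n})_m\,(bq^{-m}/a,q^{-n},bcq^{m+n})_n}.
\]
Cancelling $(acq^{m+n})_m$ and $(bcq^{m+n})_n$ leaves \eqref{K}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $(r,s,t)=(x,1/x,c/(ab))$, and apply \eqref{split} to the term
$K_{m,n}M_{m,n}$ in \eqref{expansion}. This gives
\begin{equation}\label{CBshort}
1=\sum_{k=0}^{m}K_{k,n}\beta_{k,n}M_{k,n+1}
+\sum_{\ell=0}^{n}K_{m,\ell}\alpha_{m,\ell}M_{m+1,\ell}.
\end{equation}
We check that this is \eqref{CBell}, term by term. In both identities
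the interchange $(a,m)\leftrightarrow(b,n)$ swaps the two halves, so
we need only look at the first half. By the definitions and \eqref{K},
\begin{align}
M_{k,n+1}&=\frac{(c/a,bx,b/x)_{n+1}}{(ab,cx,c/x)_{n+1}}\,
\frac{(c/b,ax,a/x)_k}{(abq^{n+1},cq^{n+1}/x,cxq^{n+1})_k},
\label{Mterm}\\
K_{k,n}\beta_{k,n}&=\theta(acq^{n+2k})\,(bcq^n)_k\,(acq^k)_n\,L_k,
\label{Kterm}
\end{align}
where
\[
L_k:=\frac{(q^{-k-n})_k}{(q^{-k},aq^{-n}/b)_k\,(bq^{-k}/a)_{n+1}}.
\]
Here $L_0=1/(b/a)_{n+1}$, and \eqref{inversion} shows that for $k\ge1$
\[
\frac{L_k}{L_{k-1}}
=\frac{\theta(q^{-k-n},bq^{n+1-k}/a)}
{\theta(q^{-k},aq^{k-1-n}/b,bq^{-k}/a)}
=q\,\frac{\theta(q^{n+k})}{\theta(q^k,aq^k/b)}.
\]
The last two factors in \eqref{Kterm} can thus be written as
\[
(acq^k)_n=\frac{(ac)_{n+1}\,(acq^n)_k}{\theta(acq^n)\,(ac)_k},
\qquad
L_k=\frac{(q^{n+1})_k\,q^k}{(b/a)_{n+1}\,(q,aq/b)_k}.
\]
With these expressions, the product of \eqref{Mterm} and \eqref{Kterm}
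is the $k$th term of the first sum in \eqref{CBell}, multiplied by its
prefactor. This proves the equality.

Finally, each term of \eqref{CBshort} lies in $\E_{x,a,b,c;q,p}$.
Indeed, by \eqref{Krec} and \eqref{split} it is a polynomial in the
ratios $\alpha_{i,j}M_{i+1,j}/M_{i,j}$. These are the values at
$(x,aq^i,bq^j,cq^{i+j})$ of the function
$\theta(bc,c/b,ax,a/x)/\theta(ab,a/b,cx,c/x)$, which is totally
elliptic by \eqref{inversion}. This description is valid for every
$q\in\C^\times$, so the zeros of $(q)_k$ cause only removable
singularities in \eqref{CBell}.
\end{proof}

\section{Relation to earlier proofs}\label{sec:comparison}

For $(r,s,t)=(x,1/x,c/(ab))$, the ratio
$\alpha_{i,j}M_{i+1,j}/M_{i,j}$ is the step weight $h(i,j)$ of
\cite{HKKS}, and $K_{k,\ell}M_{k,\ell}$ is the path generating
function $A(k,\ell)$ of that paper. Lemma~\ref{lem:split} then
corresponds to \cite[Lemma~2.2]{HKKS}, and \eqref{CBshort} sorts the
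paths by the step on which they leave the rectangle, as in
\cite[Section~2.1]{HKKS} and \cite[Section~6]{KS08}. We owe both the
weights and this decomposition to those papers. The form
\eqref{onestep} of the addition formula, symmetric in $r,s,t$, is not
new either. It is a special case of the classical partial fraction
identity used in \cite{R04}.

The simplification lies in Lemma~\ref{lem:K}. Its statement is
equivalent to \cite[Lemma~2.3]{HKKS}, but the substitution \eqref{urn}
now produces the product formula. It replaces the normalized system of
difference equations, the proposed solution, the inductive
verification and the second use of the addition formula. Isolating a
coefficient by making all other terms vanish is the old device behind
Lagrange interpolation. To apply it here one has to impose two
conditions, $ar=q^{-m}$ and $bs=q^{-n}$. This is why we release the
constraint $rs=1$, which is built into the pairs $ax,a/x$ and $bx,b/x$
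in \eqref{CBell}.

\begin{remark}
If the sum in the proof of Proposition~\ref{prop:expansion} is taken
over the triangle $k+\ell<N$ instead, the same cancellation gives
\[
1=\sum_{k=0}^N K_{k,N-k}M_{k,N-k}.
\]
With \eqref{K} inserted, this is the summation of Frenkel and Turaev
\cite{FT97}, in the form of a binomial theorem in which Rosengren
\cite{R07} presents it. So that summation is a by-product of the
argument in Section~\ref{sec:proof}, where it was not used.
\end{remark}

\end{document}
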